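\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\lc}{LC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{The second variation of the integral of a log-concave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the second variation of the integral of a log-concave function
in terms of a matrix-valued curvature measure, assuming neither smoothness
nor continuity. Along the Pr\'ekopa--Leindler interpolation between any two
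log-concave densities the integral is real analytic, and our formula holds
at every interior time. At the endpoint it holds for all compactly supported
perturbations, while for general ones the second variation need not exist.
This settles a problem raised by Machado and Ramos. We also find the
extremals of the resulting quadratic inequality, which gives a functional
version of Bol's theorem.
\end{abstract}

\maketitle

\section{Introduction}

If $K,L\subseteq\RR^n$ are smooth convex bodies with positive curvature, then
\begin{equation}\label{eq:bodies}
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0^+}|K+tL|
=\int_{\partial K}\Big(h_L(n_K)^2\tr\II
-\langle\II\,\nabla h_L(n_K),\nabla h_L(n_K)\rangle\Big)\dd\HH^{n-1}.
\end{equation}
Here $h_L$ is the support function of $L$, and $n_K$ and $\II$ are the Gauss
map and the second fundamental form of $\partial K$. The Brunn--Minkowski
inequality bounds this second variation in terms of the first, and the
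result is Minkowski's quadratic inequality. Its equality cases were found by
Bol \cite{Bol}, and those of its three-body version by Shenfeld and van
Handel \cite{SvH}. The non-trivial ones occur only when $K$ is not smooth, so
they cannot be read from \eqref{eq:bodies}. Our reference for convex bodies
is \cite{Sch}.

We study the same questions for functions. Let $\lc_n$ consist of all
$f=e^{-\varphi}\not\equiv0$ with $\varphi:\RR^n\to(-\infty,\infty]$ convex and
lower semi-continuous. Addition and dilation are defined by
\[
(f\star g)(x)=\sup_y f(y)g(x-y),\qquad (t\cdot g)(x)=g(x/t)^t .
\]
We write $h_f$ for the Legendre transform of $\varphi$, and $K_f$ for the
closure of $\{f>0\}$.

\begin{defn}
Let $f,g\in\lc_n$ with $0<\int f<\infty$, and put $I(t)=\int f\star(t\cdot g)$.
The first and second variations are
\[
\delta(f,g)=\lim_{t\to0^+}\frac{I(t)-\int f}{t},\qquad
\delta^2(f,g)=\lim_{t\to0^+}\frac{I(t)-\int f-t\,\delta(f,g)}{t^2/2}.
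\]
\end{defn}

Colesanti and Fragal\`a \cite{CF} computed $\delta(f,g)$ for regular
functions, and Rotem did so in general. Let $\mu_f$ be the image of
$f\dd x$ under $\nabla\varphi$, and let $\nu_f$ be the image of
$f\dd\HH^{n-1}|_{\partial K_f}$ under the Gauss map of $K_f$.

\begin{thm}[Rotem \cite{Rot}]\label{thm:first}
For all $f,g\in\lc_n$ with $0<\int f<\infty$,
\[
\delta(f,g)=\int_{\RR^n}h_g\dd\mu_f+\int_{\Sp^{n-1}}h_{K_g}\dd\nu_f .
\]
\end{thm}

Less is known at second order. For smooth functions with suitable growth,
\begin{equation}\label{eq:smooth}
\delta^2(f,g)=\int\Big(h_g(\nabla\varphi)^2
-\langle\nabla^2\varphi\,\nabla h_g(\nabla\varphi),\nabla h_g(\nabla\varphi)\rangle\Big)f\dd x .
\end{equation}
This is how the Brascamp--Lieb variance inequality follows from the
Pr\'ekopa--Leindler inequality; see \cite{BL} and the recent \cite{CLR}.
Formulas with a smooth boundary appear in \cite{Col,KM,FLMZ,CE}. In their
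work on the stability of moment measures, Machado and Ramos \cite{MR}
identified the second derivative along an interpolation with a
Brascamp--Lieb deficit. They assume strong convexity, their identity is for
the times at which this derivative exists, and they leave open the second
variation in full generality. Formula \eqref{eq:smooth} cannot be the general
answer. It ignores the ridges of $\varphi$, and for indicators it does not
give \eqref{eq:bodies}.

The answer is easiest to state using epigraphs. Denote by $s(P)$ the last
coordinate of $P=(x,s)\in\RR^{n+1}$, by $B$ the unit ball of $\RR^{n+1}$, and
by $\omega$ the log-concave measure $e^{-s}\dd x\dd s$. With
$E_f=\{(x,s):s\ge\varphi(x)\}$ we have
\[
\int f=\omega(E_f),\qquad \int f\star(t\cdot g)=\omega(E_f+tE_g).
\]
Let $u_g$ be the support function of $E_g$ on the hemisphere
$\Sp_-=\{v\in\Sp^n:s(v)\le0\}$. Let $S_f$ be the image of
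$e^{-s}\dd\HH^n|_{\partial E_f}$ under the Gauss map. The part of
$\partial E_f$ over the interior of $K_f$ accounts for $\mu_f$, and the
vertical part accounts for $\nu_f$. Hence $\mu_f(\RR^n)=\int f$ and
Theorem \ref{thm:first} become
\begin{equation}\label{eq:first}
\int f=\int|s(v)|\dd S_f,\qquad \delta(f,g)=\int u_g\dd S_f .
\end{equation}

To measure curvature we pass to the parallel surface
$\Sigma=\partial(E_f+B)$, which is always of class $C^{1,1}$. Each point of
$\Sigma$ is uniquely written as $X+N$, where $X\in\partial E_f$ and
$N\in\Sp_-$ is an outer normal at $X$. The maps $X$ and $N$ are Lipschitz.
Almost everywhere, $W=\mathrm dN$ is a symmetric operator on the tangent
space $N^\perp$ with $0\le W\le I$, and $\mathrm dX=I-W$. Taking determinants
and adjugates on $N^\perp$, set
\[
j_0=\det(I-W),\qquad M=W\adj(I-W),\qquad
\mathrm d\pi=e^{-s(X)}\dd\HH^n|_\Sigma .
\]
We extend $M$ by $MN=0$ and write $|\xi|_M^2=\langle M\xi,\xi\rangle$. Note
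that $0\le M\le I$.

\begin{defn}
For $f\in\lc_n$ with $0<\int f<\infty$, the \emph{second fundamental measure}
of $f$ is the matrix-valued measure $T_f=N_\sharp(M\dd\pi)$ on $\Sp_-$. We put
$V_f=\tr T_f+|s(v)|S_f$ and
\begin{equation}\label{eq:Q}
Q_f(w)=\int w^2\dd V_f-\int\langle\nabla w,\mathrm dT_f\,\nabla w\rangle .
\end{equation}
\end{defn}

This is a weighted form of a construction from the theory of curvature
measures \cite{Zah,CSM}. If $\partial E_f$ is $C^2$, then $T_f$ is the Gauss
image of $e^{-s}\,\II\dd\HH^n$. If $E_f$ is polyhedral, then $T_f$ lives on
the arcs joining the normals of adjacent facets.

We call $g\in\lc_n$ \emph{admissible} for $f$ if one of the following holds:
\begin{enumerate}
\item[(a)] $g$ is compactly supported;
\item[(b)] $f=(c\cdot g)\star k$ for some $c>0$ and $k\in\lc_n$.
\end{enumerate}
Condition (b) is essentially the admissibility condition of \cite{CF},
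without the accompanying regularity. The function $u_g$ need not be
differentiable. By $\nabla u_g(v)$ we mean any Borel choice of a point of
$E_g$ with outer normal $v$. In case (b) such a point exists for all
$v\in N(\Sigma)$. In case (a) it exists when $s(v)<0$, and for $v=(\theta,0)$
we take instead $(y,0)$, where $y\in K_g$ has outer normal $\theta$.

\begin{thm}\label{thm:main}
Let $f\in\lc_n$ with $0<\int f<\infty$, and let $g$ be admissible for $f$.
Then $\delta(f,g)$ is finite, $\delta^2(f,g)$ exists in $[-\infty,\infty)$, and
\[
\delta^2(f,g)=\int u_g^2\dd V_f-\int\langle\nabla u_g,\mathrm dT_f\,\nabla u_g\rangle .
\]
The first integral is finite. The second does not depend on the choice of
$\nabla u_g$, and it is finite in case \textup{(b)}.
\end{thm}

In contrast with Theorem \ref{thm:first}, some condition on $g$ is necessary.
We will exhibit $f$ and $g$ with $e^{-11}f\le g\le f$ for which
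$\delta^2(f,g)$ does not exist. This can only happen at the endpoint of an
interpolation, since at interior times (b) is automatic:

\begin{thm}\label{thm:interp}
Let $f_0,f_1\in\lc_n$ have finite positive integrals, and let
$f_t=((1-t)\cdot f_0)\star(t\cdot f_1)$. Then $t\mapsto\int f_t$ is real
analytic on $(0,1)$, and for every $0<t<1$
\[
\frac{\mathrm d^2}{\mathrm dt^2}\int f_t=Q_{f_t}(u_{f_1}-u_{f_0}).
\]
\end{thm}

Our last theorem gives the quadratic inequality, that is, the dual form of
the Brascamp--Lieb inequality, for an arbitrary log-concave density. It also
describes the extremals.

\begin{thm}\label{thm:bol}
Let $f\in\lc_n$ with $\int f=1$. Let $g_0,g_1$ be admissible for $f$ with
finite second variations, and put $w=u_{g_1}-u_{g_0}$. Then
\begin{equation}\label{eq:stab}
\Big(\int w\dd S_f\Big)^2-Q_f(w)\ \ge\
c_n\inf_{a\in\RR^{n+1}}\Big(\int|w(v)-\langle a,v\rangle|\dd S_f\Big)^2,
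\end{equation}
where $c_n>0$ depends only on $n$. The left-hand side vanishes if and only if
$w$ agrees with a linear function $(S_f+\tr T_f)$-almost everywhere.
\end{thm}

Every $C^2$ function on the sphere restricts to such a $w$. As in Bol's
theorem, there are extremals that are not linear on all of $N(\Sigma)$. For
instance, if $f=e^{-x_1-x_2}\oo_{\RR_+^2}$ and $g$ is the indicator of the
triangle with vertices $0,e_1,e_2$, then
$\int f\star(t\cdot g)=1+t+t^2/2$, so $\delta^2(f,g)=\delta(f,g)^2$.

Section \ref{sec:compact} computes the effect of adding a compact convex set
to $E_f$. In Section \ref{sec:layers} we cut $E_g$ into horizontal layers and
sum their contributions, which proves Theorems \ref{thm:main} and
\ref{thm:interp}. Theorem \ref{thm:bol} is proved in Section
\ref{sec:extremals}. We first check that our measures are finite.

\begin{prop}\label{prop:finite}
If a closed convex set $E$ lies in a cone $\{s\ge a|x|-b\}$ with $a>0$, then
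for every $k$
\[
\int_{\partial E}(1+|P|)^ke^{-s(P)}\dd\HH^n(P)\le C(n,a,b,k).
\]
In particular, if $0<\int f<\infty$ then every power of $1+|X|$ is
$\pi$-integrable, and $S_f,T_f,V_f$ are finite.
\end{prop}

\begin{proof}
By the monotonicity of surface area,
$\HH^n(\partial E\cap\{s\le r\})\le C(1+|r|)^n$. On the cone we also have
$|P|\le C(1+|s(P)|)$, so the estimate follows by summing over slabs of
height one. An integrable log-concave function with positive integral decays
exponentially, so $E_f$ and $E_f+B$ lie in such a cone.
\end{proof}

\section{Compact perturbations}\label{sec:compact}

Fix $f\in\lc_n$ with $0<\int f<\infty$. The letter $D$ will denote a non-empty
compact convex subset of $\RR^{n+1}$, and $F(D,v)$ its face with outer normal
$v$. We let $\nabla h_D(v)$ be any Borel choice of a point in $F(D,v)$. Since
$MN=0$, it makes no difference in \eqref{eq:Q} whether a Euclidean or a
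spherical gradient is used. We call $D$ \emph{smooth} if
$h_D\in C^\infty(\Sp^n)$. Smooth sets are dense in the Hausdorff metric, and
$\omega(E_f+D)$ is continuous in $D$ by dominated convergence.

\begin{lem}\label{lem:grad}
Almost everywhere on $\Sigma$, the vector $MY$ is the same for all
$Y\in F(D,N)$. If $D_j\to D$, then $|\nabla h_{D_j}(N)-\nabla h_D(N)|_M\to0$
almost everywhere. Finally, $Me_{n+1}=0$ almost everywhere on $\{s(N)=0\}$.
\end{lem}

\begin{proof}
By Rademacher's theorem both $N$ and $h_D\circ N$ are differentiable almost
everywhere. At such a point the derivative of $h_D\circ N$ in a tangent
direction $\xi$ equals $\max_{Y\in F(D,N)}\langle Y,W\xi\rangle$. This must be
odd in $\xi$, so $\langle Y,W\xi\rangle$ is constant on $F(D,N)$. The first
claim follows. It implies the second, since all limit points of the bounded
sequence $\nabla h_{D_j}(N)$ lie in $F(D,N)$. The last claim holds because the
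function $s(N)\le0$ has zero differential at its maximum points.
\end{proof}

Next we need to integrate by parts. For a tangent field $F$ on $\Sigma$, let
$\nabla F$ be the tangential part of $\mathrm dF$.

\begin{lem}\label{lem:parts}
If $F$ is a locally Lipschitz tangent field on $\Sigma$ and
$|F|+|\mathrm dF|$ is $\HH^n$-integrable, then
\[
\int_\Sigma\tr\big(\adj(I-W)\nabla F\big)\dd\HH^n=0 .
\]
\end{lem}

\begin{proof}
For $0<r<1$ the map $X+rN$ is bi-Lipschitz from $\Sigma$ onto the $C^{1,1}$
hypersurface $\partial(E_f+rB)$. It preserves tangent spaces, and its
differential is $A_r=I-(1-r)W$. Viewed as a field on this hypersurface, $F$
has divergence $\tr(\nabla F\,A_r^{-1})$. The divergence theorem, applied with
a cutoff which is removed using $F\in L^1$, gives
$\int_\Sigma\tr(\adj(A_r)\nabla F)\dd\HH^n=0$. Now let $r\to0$.
\end{proof}

The set $E_f+D$ is the epigraph of a function in $\lc_n$. We denote its
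measure $S$ by $S[D]$. For smooth $D$ we put $\sigma=s(\nabla h_D(N))$, and we
let $R\ge0$ be the restriction to $N^\perp$ of the Euclidean Hessian of $h_D$
at $N$.

\begin{lem}\label{lem:steiner}
For smooth $D$ and $t\ge0$,
\[
S[tD]=N_\sharp\Big(e^{-t\sigma}\det(I-W+tRW)\dd\pi\Big).
\]
Moreover $\det(I-W+tRW)=\sum_{k=0}^nj_kt^k$, where all $j_k\ge0$ and
$j_1=\tr(RM)$.
\end{lem}

\begin{proof}
The Lipschitz map $X+t\nabla h_D(N)$ sends $\Sigma$ onto $\partial(E_f+tD)$,
and $N$ is an outer normal at the image point. Its differential is
$I-W+tRW$. Almost every point of $\partial(E_f+tD)$ has a unique outer normal,
and such a point has exactly one preimage. The formula is therefore the area
formula, once we know that the determinant is non-negative.

If $W>0$, the determinant equals $\det W\cdot\det(W^{-1}-I+tR)$. Its
coefficients are then non-negative, since mixed discriminants of positive
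semi-definite matrices are. The general case follows by continuity.
\end{proof}

In particular $S_f=N_\sharp(j_0\dd\pi)$. Let $G$ be a smooth tangent field on
$\Sp^n$. Lemma \ref{lem:parts} with $F=e^{-s(X)}G(N)$ gives
\begin{equation}\label{eq:div}
\int\tr(\nabla G\dd T_f)=\int s(G)\dd S_f .
\end{equation}

Now let $D,D'$ be smooth. Since $D+\RR_+e_{n+1}$ and $D'+\RR_+e_{n+1}$ are
epigraphs, \eqref{eq:first} shows that the continuous function
$(\alpha,\beta)\mapsto\omega(E_f+\alpha D+\beta D')$ has right partial
derivatives
\begin{equation}\label{eq:partials}
\int h_D\dd S[\alpha D+\beta D']\quad\text{and}\quad
\int h_{D'}\dd S[\alpha D+\beta D'] .
\end{equation}
By Lemma \ref{lem:steiner} these are continuous, so the function is $C^1$ on
$[0,\infty)^2$.

\begin{prop}\label{prop:compact}
For every compact convex $D\subseteq\rho B$ and $0\le t\le1$,
\[
\Big|\omega(E_f+tD)-\int f-t\int h_D\dd S_f-\frac{t^2}2Q_f(h_D)\Big|
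\le C(f,\rho)\,t^3 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:grad} and bounded convergence, every term on the left is
continuous in $D$. We may therefore assume that $D$ is smooth. Put $u=h_D$ and
$I(t)=\omega(E_f+tD)$. Then
\[
I'(t)=\int_\Sigma u(N)\,e^{-t\sigma}\sum_kj_kt^k\dd\pi .
\]
Here $|u|,|\sigma|\le\rho$, and
$\int\sum_kj_k\dd\pi\le e^\rho S[D](\Sp_-)\le C(f,\rho)$ by Proposition
\ref{prop:finite}. As $j_k\ge0$, this bounds $I'''$ on $[0,1]$.

It remains to compute $I''(0)$. With spherical derivatives we have
$R=\nabla^2u+uI$ and $\sigma=s(\nabla u)+u\,s(N)$. Hence
\[
I''(0)=\int_\Sigma u\,(j_1-\sigma j_0)\dd\pi
=\int u^2\dd V_f+\int u\tr(\nabla^2u\dd T_f)-\int u\,s(\nabla u)\dd S_f .
\]
By \eqref{eq:div} with $G=u\nabla u$, this equals $Q_f(u)$.
\end{proof}

To add up infinitely many layers we need an error bound that is proportional
to the size of the layer.

\begin{lem}\label{lem:layer}
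Let $D\subseteq D'\subseteq\{0\le s\le1\}$ be compact and convex. Put
\[
J(t)=\omega(E_f+tD')-\omega(E_f+tD),\qquad a=\int(h_{D'}-h_D)\dd S_f .
\]
Then $0\le a\le e^2J(1)$, and $|J(t)-at|\le2e^4J(1)\,t^2$ for $0\le t\le1$.
\end{lem}

\begin{proof}
By approximation it suffices to treat smooth sets
$D\subseteq D'\subseteq\{|s|\le2\}$. Let $w=h_{D'}-h_D\ge0$, and let
$\sigma_\lambda$ and $j_{k,\lambda}$ correspond to $(1-\lambda)D+\lambda D'$.
By \eqref{eq:partials},
\[
J(t)=t\int_0^1\!\!\int_\Sigma w(N)\,e^{-t\sigma_\lambda}
\sum_kj_{k,\lambda}t^k\dd\pi\dd\lambda .
\]
Let $\Lambda=\int_0^1\int_\Sigma w(N)\sum_kj_{k,\lambda}\dd\pi\dd\lambda$.
Since $|\sigma_\lambda|\le2$ and $j_{0,\lambda}=j_0$, we have
$0\le a\le\Lambda\le e^2J(1)$. We also have
\[
\Big|e^{-t\sigma_\lambda}\sum_kj_{k,\lambda}t^k-j_0\Big|
\le2e^2t\sum_kj_{k,\lambda},
\]
and therefore $|J(t)-at|\le2e^2t^2\Lambda$.
\end{proof}

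\section{Summing over layers}\label{sec:layers}

Let $g$ be admissible for $f$. In both cases $E_g$ lies in a cone as in
Proposition \ref{prop:finite}. In case (b) this holds for $E_k$ as well,
because $cE_g+E_k\subseteq E_f$. That sum is then closed, so
$E_f=cE_g+E_k$. Define the compact convex sets
\[
L_m=E_g\cap\{s\le m\},\qquad G_m=\{g\ge e^{-m}\}
\]
for integers $m\ge m_0$, where $m_0\ge0$ is chosen so that they are non-empty.

\begin{prop}\label{prop:limit}
The variation $\delta(f,g)$ is finite, and
$\delta^2(f,g)=\lim_{m\to\infty}Q_f(h_{L_m})$. Both sides exist in
$[-\infty,\infty)$.
\end{prop}

\begin{proof}
Put $I_m(t)=\omega(E_f+tL_m)$ and $P_m=E_g\cap\{m\le s\le m+1\}$. The sets
$E_f+tL_m$ and $E_f+tP_m$ have union $E_f+tL_{m+1}$. Their intersection is
$E_f+t(G_m\times\{m\})$, since every segment from $L_m$ to $P_m$ meets
$G_m\times\{m\}$. It follows that
\[
I_{m+1}(t)-I_m(t)=e^{-tm}J_m(t),
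\]
where $J_m$ is the function of Lemma \ref{lem:layer} for $D=G_m\times\{0\}$
and $D'=P_m-me_{n+1}$.

We claim that $\sum_mJ_m(1)<\infty$. In case (a), the inclusion
$D'\subseteq G_{m+1}\times[0,1]$ gives
\[
J_m(1)\le\int f\star\oo_{G_{m+1}}-\int f\star\oo_{G_m},
\]
so the sum is at most $\int f\star\oo_{K_g}<\infty$. In case (b), every point
of $E_f+E_g=(1+c)E_g+E_k$ has the form $(cY+Y')+Y$ with $Y\in E_g$ and
$Y'\in E_k$. It belongs to $E_f+L_m$ if $s(Y)\le m$. So
$(E_f+E_g)\setminus(E_f+L_m)$ lies in the part of a fixed cone where
$s\ge(1+c)m-C$. This gives $J_m(1)\le C(1+m)^ne^{-cm}$, and the claim follows.

By Lemma \ref{lem:layer} we may write $J_m(t)=a_mt+b_m(t)t^2$, where $a_m\ge0$
and $a_m+|b_m(t)|\le CJ_m(1)$ for $0<t\le1$. By Proposition
\ref{prop:compact}, $b_m(t)$ has a limit $b_m$ as $t\to0^+$. The sets
$E_f+tL_m$ increase to $E_f+tE_g$, so
\[
I(t):=\int f\star(t\cdot g)=I_{m_0}(t)+\sum_{m\ge m_0}e^{-tm}\big(a_mt+b_m(t)t^2\big).
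\]
Dominated convergence gives $\delta(f,g)=I_{m_0}'(0)+\sum a_m<\infty$.
Consequently
\[
\frac{I(t)-\int f-t\,\delta(f,g)}{t^2}
=\frac12Q_f(h_{L_{m_0}})+O(t)+\sum_me^{-tm}b_m(t)-\sum_ma_m\frac{1-e^{-tm}}t .
\]
We apply dominated convergence to the first sum and monotone convergence to
the second. This yields
\[
\delta^2(f,g)=Q_f(h_{L_{m_0}})+2\sum_mb_m-2\sum_mma_m ,
\]
with $\sum|b_m|<\infty$. The same computation for $I_l$ shows that
$Q_f(h_{L_l})$ is obtained by restricting both sums to $m<l$.
\end{proof}

To identify the limit we use the seminorm
\[
\|w\|^2=\int_\Sigma\Big((1+|X|)^2\,w(N)^2+|\nabla w(N)|_M^2\Big)\dd\pi .
\]
It controls both integrals in $Q_f(w)$, as well as $\int|w|\dd S_f$.

\begin{lem}\label{lem:approx}
We have $\int h_{L_m}^2\dd V_f\to\int u_g^2\dd V_f<\infty$. The energy
$\mathcal E=\int_\Sigma|\nabla u_g(N)|_M^2\dd\pi$ does not depend on the
choice of $\nabla u_g$. It is the limit of the energies of $h_{L_m}$, and it
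is finite in case \textup{(b)}. If $\mathcal E<\infty$, there are smooth
functions $w_j$ with $\|w_j-u_g\|\to0$.
\end{lem}

\begin{proof}
Write $Y=\nabla u_g(N)$ and $Y_m=\nabla h_{L_m}(N)$. Outside a null set,
Lemma \ref{lem:grad} allows us to replace $Y_m$ by any point of $F(L_m,N)$.
Clearly $h_{L_m}\nearrow u_g$. We will show that almost everywhere
\begin{equation}\label{eq:dom}
|Y_m-Y|_M\to0,\qquad |u_g(N)|\le C(1+|X|),\qquad |Y_m|_M\le|Y|_M+C(1+|X|).
\end{equation}

Consider case (a). Then $u_g$ is bounded on $\Sp_-$, and the horizontal parts
of $Y$ and $Y_m$ are bounded. Suppose $s(N)<0$. If $m\ge s(Y)$ we may take
$Y_m=Y$. Otherwise $-C\le s(Y_m)\le s(Y)$, so
\[
|Y_m|_M\le C+|s(Y)|\,|e_{n+1}|_M\le C'+|Y|_M .
\]
Suppose $s(N)=0$. Then $Me_{n+1}=0$, and the horizontal part of $Y_m$ lies in
$F(G_m\times\{0\},N)$. It remains to apply Lemma \ref{lem:grad} to
$G_m\times\{0\}\to K_g\times\{0\}$.

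In case (b) write $X=cY^*+Y'$ with $Y^*\in E_g$ and $Y'\in E_k$. Then $N$ is
an outer normal of $E_g$ at $Y^*$. As $s(Y')$ is bounded below and $E_g$ lies
in a cone, $|Y^*|\le C(1+|X|)$. This bounds $u_g(N)=\langle Y^*,N\rangle$. For
large $m$ both $Y$ and $Y^*$ lie in $F(L_m,N)$, so $MY=MY^*=MY_m$. In
particular $\mathcal E<\infty$. If $m\ge s(Y^*)$ we may take $Y_m=Y^*$, and
otherwise $|Y_m|\le C(1+m)\le C'(1+|X|)$. This proves \eqref{eq:dom}.

The first relation in \eqref{eq:dom} shows that $\mathcal E$ is independent of
the choices made. The integrals $\int h_{L_m}^2\dd V_f$ converge by dominated
convergence. If $\mathcal E=\infty$, the energies tend to infinity by Fatou's
lemma. If $\mathcal E<\infty$, dominated convergence gives
$\|h_{L_m}-u_g\|\to0$. Each $h_{L_m}$ is in turn a $\|\cdot\|$-limit of smooth
support functions, by Lemma \ref{lem:grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
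Combine Proposition \ref{prop:limit} with Lemma \ref{lem:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
Put $H(\alpha,\beta)=\omega(\alpha E_{f_0}+\beta E_{f_1})$. We first show that
$H$ is real analytic on $(0,\infty)^2$. Fix $\varepsilon>0$ and apply Section
\ref{sec:compact} to $f=(\varepsilon\cdot f_0)\star(\varepsilon\cdot f_1)$.
For large $l$ choose smooth sets $D^i_l$ within distance $1/l$ of
$E_{f_i}\cap\{s\le l\}$. The functions
$H_l(\alpha,\beta)=\omega(E_f+\alpha D_l^0+\beta D_l^1)$ are locally uniformly
bounded on $(0,\infty)^2$, and they converge pointwise to
$H(\varepsilon+\alpha,\varepsilon+\beta)$. By \eqref{eq:first} and Lemma
\ref{lem:steiner},
\[
H_l(\alpha,\beta)=\int_\Sigma|s(N)|\,e^{-\alpha\sigma^0-\beta\sigma^1}
\det\big(I-W+(\alpha R^0+\beta R^1)W\big)\dd\pi ,
\]
where $\sigma^i$ and $R^i$ correspond to $D_l^i$. Thus $H_l$ extends to an
entire function. As in Lemma \ref{lem:steiner}, the determinant is a
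polynomial in $(\alpha,\beta)$ of degree at most $n$ with non-negative
coefficients. Hence
\[
|H_l(\alpha,\beta)|\le2^nH_l(\operatorname{Re}\alpha,\operatorname{Re}\beta)
\qquad\text{if }|\alpha|<2\operatorname{Re}\alpha\text{ and }|\beta|<2\operatorname{Re}\beta .
\]
By Montel's theorem a subsequence converges to a holomorphic function on this
domain. Since $\varepsilon$ was arbitrary, $H$ is analytic.

For $a,b>0$ the function $(a\cdot f_0)\star(b\cdot f_1)$ satisfies (b) with
respect to $f_t$, and so do $f_0$ and $f_1$. By Theorem \ref{thm:main}, the
Hessian of $H$ at $(1-t,t)$ takes the value $Q_{f_t}(au_{f_0}+bu_{f_1})$ on the
vector $(a,b)$. Both expressions are quadratic forms in $(a,b)$, so they also
agree at $(-1,1)$.
\end{proof}

Here is the example announced in the introduction.

\begin{prop}\label{prop:example}
There are $f,g\in\lc_2$ with $\int f=1$, $e^{-11}f\le g\le f$ and
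$\delta(f,g)=0$, for which $\delta^2(f,g)$ does not exist.
\end{prop}

\begin{proof}
The function $\phi(r)=\big(10+\sin\log(1+r)\big)/(1+r)$ is decreasing and
convex on $[0,\infty)$. Take $f=e^{-x_1-x_2}\oo_{\RR_+^2}$ and
$g=e^{-\phi(x_1+x_2)}f$. Since $\phi$ decreases, $f\star(t\cdot g)=t\cdot g$.
We also have $r\,(t\phi(r/t))^2\le121\,t^3$. Therefore
\begin{align*}
\int f\star(t\cdot g)&=\int_0^\infty re^{-r-t\phi(r/t)}\dd r
=1-t^2\int_0^\infty\frac{re^{-r}}{t+r}\Big(10+\sin\log\frac{t+r}t\Big)\dd r+O(t^3)\\
&=1-t^2\Big(10+\operatorname{Im}\big(\Gamma(1+i)\,t^{-i}\big)\Big)+o(t^2).
\end{align*}
As $\Gamma(1+i)\ne0$, the coefficient of $t^2$ has no limit.
\end{proof}

Multiplying both functions by one-sided exponentials in further variables
gives the same conclusion in every dimension $n\ge2$.

\section{The extremals}\label{sec:extremals}

We follow the two-step scheme of Shenfeld and van Handel \cite{SvH}. A
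stability estimate first determines $w$ almost everywhere with respect to
$S_f$, and a rigidity argument then passes to $\tr T_f$. As in the work of
Machado and Ramos \cite{MR}, the stability estimate comes from linearizing
the following theorem, which we state only in the case we need.

\begin{thm}[Figalli--van Hintum--Tiba \cite{FHT}]\label{thm:FHT}
Let $k_0,k_1\in\lc_n$ have integral $1$, and let
$\int(\frac12\cdot k_0)\star(\frac12\cdot k_1)=1+\eta$. Then for some
$z\in\RR^n$ we have $\int|k_0(x)-k_1(x-z)|\dd x\le C_n\sqrt\eta$.
\end{thm}

We also need Minkowski's first inequality for functions \cite{CF}. If
$\int f=1$ and $0<\int k<\infty$, then
\begin{equation}\label{eq:mink}
\log\int k\le\delta(f,k)-\delta(f,f)=\int(u_k-u_f)\dd S_f .
\end{equation}
Indeed, $\log\omega(\alpha E_f+\beta E_k)$ is concave in $(\alpha,\beta)$. Its
directional derivatives at $(1,0)$ are therefore superadditive, and the one in
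the direction $(-1,1)$ is at least $\log\int k$.

\begin{proof}[Proof of Theorem \ref{thm:bol}]
Denote the left-hand side of \eqref{eq:stab} by $\Delta(w)$, and put
$d(w)=\inf_a\int|w-\langle a,\cdot\rangle|\dd S_f$. Both are continuous with
respect to $\|\cdot\|$. By Proposition \ref{prop:compact},
\begin{equation}\label{eq:log}
\log\omega(E_f+tD)=t\int h_D\dd S_f-\frac{t^2}2\Delta(h_D)+O(t^3).
\end{equation}
For $D=\{a\}$ this gives $\int\langle a,\cdot\rangle\dd S_f=-s(a)$ and
$\Delta(\langle a,\cdot\rangle)=0$.

By Lemma \ref{lem:approx} it is enough to prove \eqref{eq:stab} for smooth
$w$. Write $w=h_{D_0}-h_{D_1}$, and let $A_i=E_f+tD_i$. By \eqref{eq:log},
\[
\eta:=\frac{\omega\big(\frac12(A_0+A_1)\big)}{\sqrt{\omega(A_0)\omega(A_1)}}-1
=\frac{t^2}8\Delta(w)+O(t^3).
\]
The Pr\'ekopa--Leindler inequality gives $\eta\ge0$, so $\Delta(w)\ge0$.
Normalizing a function shifts its epigraph vertically. Theorem \ref{thm:FHT}
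therefore provides $a=a(t)\in\RR^{n+1}$ such that
\[
\omega(A_1+a)=\omega(A_0),\qquad
\omega\big(A_0\cap(A_1+a)\big)\ge\big(1-\tfrac12C_n\sqrt\eta\big)\,\omega(A_0).
\]
For small $t$ the intersection is the epigraph of some $k\in\lc_n$ with
$\int k>0$. On $N(\Sigma)$ we have
\[
u_k-u_f\le\min\big(th_{D_0},\,th_{D_1}+\langle a,\cdot\rangle\big)
=\frac{th_{D_0}+th_{D_1}+\langle a,\cdot\rangle}2
-\frac t2\,\big|w-\langle a/t,\cdot\rangle\big| .
\]
By \eqref{eq:log}, the $S_f$-integral of the first term on the right is
\[
\tfrac12\log\omega(A_0)+\tfrac12\log\omega(A_1+a)+O(t^2)=\log\omega(A_0)+O(t^2).
\]
So \eqref{eq:mink} yields
$\frac t2d(w)\le-\log\big(1-\frac12C_n\sqrt\eta\big)+O(t^2)$. Dividing by $t$
and letting $t\to0^+$, we get $d(w)^2\le C_n^2\Delta(w)/8$. This is
\eqref{eq:stab}.

We turn to the equality cases. The quadratic form $\Delta$ is non-negative and
vanishes on linear functions, so it is unchanged when a linear function is
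added to $w$.

Suppose $w=0$ almost everywhere with respect to $S_f+\tr T_f$. Let $w_j\to w$
be smooth, and let $G$ be a smooth tangent field. Applying \eqref{eq:div} to
$w_jG$ and passing to the limit gives
$\int\langle\nabla w,\mathrm dT_f\,G\rangle=0$. Taking $G=\nabla w_j$ and
passing to the limit again, we see that the energy of $w$ is zero. Hence
$\Delta(w)=0$.

Conversely, suppose $\Delta(w)=0$. By \eqref{eq:stab}, after subtracting a
linear function we have $w=0$ $S_f$-almost everywhere. Equivalently,
$w(N)j_0=0$ almost everywhere on $\Sigma$. For $P$ in the interior of $E_f$
define
\[
h=\langle X-P,N\rangle,\qquad \zeta=\zeta_P=\frac{X-P}h-N .
\]
The function $h$ is bounded below by a positive constant. So $\zeta$ is a
locally Lipschitz tangent field, with $|\zeta|\le C(1+|X|)$ and
$|\mathrm d\zeta|\le C(1+|X|)^2$. Since the gradient of $h$ is $hW\zeta$,
\[
\nabla\zeta=\frac{I-W}h-\zeta\otimes W\zeta-W,\qquad
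\tr\big(\adj(I-W)\nabla\zeta\big)=\frac{nj_0}h-|\zeta|_M^2-\tr M .
\]
Apply Lemma \ref{lem:parts} to $F=e^{-s(X)}w_j(N)^2\zeta$, and let
$j\to\infty$. With $w$ and $\nabla w$ evaluated at $N$, we obtain
\[
\int_\Sigma\Big(2w\langle M\nabla w,\zeta\rangle-w^2|\zeta|_M^2-w^2\tr M
+w^2j_0\Big(\frac nh-s(\zeta)\Big)\Big)\dd\pi=0 .
\]
The term containing $j_0$ vanishes. Therefore
\[
\int_\Sigma|\nabla w-w\zeta_P|_M^2\dd\pi
=\int_\Sigma\big(|\nabla w|_M^2-w^2\tr M\big)\dd\pi=\Delta(w)=0 .
\]
Let $P$ and $P'$ run over a countable dense subset of the interior of $E_f$.
At almost every point of $\Sigma$ we then have $w(N)M(\zeta_P-\zeta_{P'})=0$
for all of them. At a fixed point of $\Sigma$, the map $P\mapsto\zeta_P$ is
continuous and open into $N^\perp$, so these differences span $N^\perp$. Thus
$w(N)M=0$ almost everywhere, which means that $w=0$ almost everywhere with
respect to $\tr T_f$.
\end{proof}

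As a consequence, the concavity in the Pr\'ekopa--Leindler inequality cannot
degenerate at just one time.

\begin{cor}
In the setting of Theorem \ref{thm:interp}, either
$\frac{\mathrm d^2}{\mathrm dt^2}\log\int f_t<0$ for every $0<t<1$, or all the
functions $f_t$ with $0<t<1$ agree up to translations and constant factors.
\end{cor}

\begin{proof}
Suppose the second derivative vanishes at $t$. By \eqref{eq:first} and Theorem
\ref{thm:interp}, this says that $\Delta(u_{f_1}-u_{f_0})=0$ for the density
$f_t/\int f_t$. By Theorem \ref{thm:bol}, after translating $E_{f_1}$ we have
$u_{f_0}=u_{f_1}=u_{f_t}$ almost everywhere with respect to $S_{f_t}$.

A point outside $E_{f_t}$ is strictly separated from the interior of $E_{f_t}$
by the supporting hyperplanes at a non-empty open set of boundary points.
Hence $E_{f_0}$ and $E_{f_1}$ are contained in $E_{f_t}$. In other words,
$u_{f_i}\le(1-t)u_{f_0}+tu_{f_1}$ everywhere, for $i=0,1$. So
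$u_{f_0}=u_{f_1}$ wherever both are finite, and $(1-r)u_{f_0}+ru_{f_1}$ does
not depend on $r\in(0,1)$.
\end{proof}

We have not characterized the pairs $(f,g)$ for which the second variation
exists at the endpoint. For integrable $g$ with positive integral, the proof
of Proposition \ref{prop:limit} shows that $\sum_mJ_m(1)<\infty$ is
sufficient. By Proposition \ref{prop:example}, comparability of $f$ and $g$ is
not.

\end{document}
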